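\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Every computable topological Polish group is right-c.e.~Polish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koh, Melnikov and Ng proved that an abelian or locally compact Polish group has a computable topological presentation if and only if it has a right-c.e.~Polish presentation. We prove this for all Polish groups. The metric can be chosen left-invariant whenever the group has a complete left-invariant metric at all, and also proper whenever the group is locally compact. For abelian and for locally compact groups, effective continuity of multiplication alone is enough. Four counter-examples mark the limits of these results. In general inversion cannot be omitted from the hypothesis, and neither two-sided invariance nor effective local compactness can be added to the conclusion. Finally, the oracles that compute a left-invariant metric on every computable Polish group are exactly those of PA degree.
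\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The algorithmic theory of Polish groups \cite{MeMo,LMN,KMN,MeNi} offers several ways of saying that a group is effectively presented. A basic problem is to determine which of them define the same class of groups. Koh, Melnikov and Ng \cite{KMN} showed that two of them, one point-free and one metric, agree for abelian and for locally compact Polish groups. We show that they agree for all Polish groups. We then examine how far the hypothesis can be weakened and the conclusion strengthened.

\subsection{Notions of presentability}
Throughout, topological groups are Hausdorff and second countable. A \emph{computable topological presentation} of a group is a numbered base of non-empty open sets in which intersections can be enumerated and the two group operations are effectively continuous. It mentions neither points nor a metric. A \emph{right-c.e.~Polish presentation} consists of a complete metric and a dense sequence whose mutual distances can be effectively approximated from above; again the operations must be effectively continuous. If the distances are computable, the presentation is \emph{computable Polish}.

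For spaces without a group structure, the first notion is much weaker than the second \cite{MeNg,BMN}. The main theorem of \cite{KMN} says that the two coincide for abelian and for locally compact Polish groups, and that the metric can then be taken left-invariant. Its proof needs a left-invariant metric to be complete. Polish groups with a compatible complete left-invariant metric are called \emph{CLI}. Abelian and locally compact Polish groups are CLI, but $S_\infty$, the unitary group of $\ell^2$ and the homeomorphism group of $[0,1]$ are not.

\subsection{Results}
Our main result removes the restriction on the group. In it, a \emph{compatible norm} is the distance to the identity in a compatible left-invariant metric.

\begin{theorem}\label{main}
For every Polish group $G$, the following are equivalent.
\begin{enumerate}
\item There is a computable topological presentation of $G$.
\item There is a right-c.e.~Polish presentation of $G$.
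\item There are a compatible norm on $G$ and a sequence $(a_i)$ generating a dense subgroup such that the reals $\|w(a_0,a_1,\dots)\|$ are right-c.e., uniformly in the group word $w$.
\end{enumerate}
The presentation in $(2)$ can be chosen effectively compatible with a given presentation as in $(1)$. At the same time, its metric can be made left-invariant if $G$ is CLI, and left-invariant and proper if $G$ is locally compact.
\end{theorem}

The conditions in the last sentence are necessary for classical reasons. A proper metric is obtained in \cite[Corollary~5.5]{KMN} for \emph{effectively} locally compact groups, and the need for that hypothesis is left open in \cite[\S1.3]{KMN}. Theorem~\ref{main} shows that properness does not need it.

Condition $(3)$ is a metric form of having a c.e.~word problem. Notice that it asks for no modulus of continuity for the operations. It also lets us treat groups that are not Polish.

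\begin{corollary}\label{cor:all}
A topological group has a computable topological presentation if and only if its two-sided completion has a right-c.e.~Polish presentation.
\end{corollary}

Classically, if multiplication in a group is continuous for a Polish topology, then so is inversion. One may therefore hope to delete inversion from $(1)$. Call a computable topological presentation of the \emph{space} of a topological group \emph{multiplicative} if multiplication is effectively continuous in it. Such a presentation suffices in both classes treated in \cite{KMN}, but not in general.

\begin{theorem}\label{mult}\
\begin{enumerate}
\item[(a)] If an abelian or locally compact Polish group has a multiplicative presentation, then it has a right-c.e.~Polish presentation with a left-invariant metric.
\item[(b)] Some CLI Polish group has a multiplicative presentation but no computable topological presentation.
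\end{enumerate}
\end{theorem}

The last theorem rules out three natural strengthenings of the conclusion of Theorem~\ref{main}. All our counter-examples work up to topological group isomorphism.

\begin{theorem}\label{sharp}\
\begin{enumerate}
\item[(a)] Some computable topological Polish group has a compatible two-sided invariant metric, but has no right-c.e.~Polish presentation with such a metric.
\item[(b)] Some locally compact computable topological group has no effectively locally compact computable topological presentation.
\item[(c)] If $X$ has PA degree, then every computable Polish group carries an $X$-computable compatible left-invariant metric. Conversely, there is a computable Polish CLI group $G$ such that $X$ has PA degree whenever some $X$-computable Polish presentation of $G$ carries such a metric.
\end{enumerate}
\end{theorem}

The proper presentations of \cite{KMN} are also effectively locally compact. By (b), this part of their conclusion does need their extra hypothesis. By (c), a computable Polish CLI group may have no computable Polish presentation with a left-invariant metric.

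\subsection{Connections to earlier work}
Section~\ref{sec:bk} restates the effective Birkhoff--Kakutani theorem of \cite{KMN} in the form we need. The use of shrinking basic sets to define points also comes from \cite{KMN}, where ideas of Grubba and Weihrauch \cite{GW} are credited. In Section~\ref{sec:dense} we shrink the sets in the classical two-sided metric, and control all group words simultaneously. The weighted generators of Section~\ref{sec:proper} follow the classical constructions of Struble \cite{Struble} and of Haagerup and Przybyszewska \cite{HP}. Section~\ref{sec:mult} uses the escape sets from the solution of Hilbert's fifth problem \cite{Tao}. The count of sign changes in \S\ref{sub:inv} is suggested by the oscillators of Banakh and Ravsky \cite{BR}.

Theorem~\ref{sharp} should be compared with two known results. A computably compact group has a computable two-sided invariant metric \cite{PSZ}. A compact computable Polish group need not have a computably compact presentation \cite{LMN}. The latter result concerns computable metrics, whereas Theorem~\ref{sharp}(b) excludes right-c.e.~metrics as well.

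\section{Preliminaries}

\subsection{Computable topological spaces and groups}
We use the definitions of \cite[\S2]{KMN}. A \emph{computable topological presentation} of a space $Y$ is a base $(B_i)_{i\in\omega}$ of non-empty open sets, together with a c.e.~set $W$ such that
\[
B_i\cap B_j=\bigcup\{B_k:(i,j,k)\in W\}.
\]
Finite products are presented by boxes of basic sets. A set is \emph{effectively open} if it is the union of a c.e.~family of basic sets. A map is \emph{effectively continuous} if preimages of basic sets are uniformly effectively open. A point $x$ is \emph{computable} if $\{i:x\in B_i\}$ is c.e. A function $f\colon Y\to\mathbb{R}$ is \emph{right-c.e.} if the sets $\{f<r\}$, $r\in\mathbb{Q}$, are uniformly effectively open. Two presentations are \emph{effectively compatible} if the basic sets of each are uniformly effectively open in the other.

The following fact is used throughout, usually without mention.

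\begin{fact}\label{closure}
Effectively open sets are uniformly closed under finite intersections, c.e.~unions, effectively continuous preimages, sections at computable points, and projections. Non-emptiness of an effectively open set is a c.e.~property of its index.
\end{fact}

The assertions about projections and non-emptiness hold because basic sets are non-empty; the others are immediate. Thus existential quantifiers over $Y$ may be used in defining effectively open sets and c.e.~conditions. Finite sums of right-c.e.~functions are right-c.e. So is $\sum_i2^{-i}f_i$, if the $f_i$ are uniformly right-c.e.~with values in $[0,1]$.

\begin{lemma}\label{diag}
Given a non-empty effectively open $U\subseteq Y$ and an effectively open $O\subseteq Y^k$ containing the diagonal, we can find a basic set $B\subseteq U$ with $B\times\dots\times B\subseteq O$.
\end{lemma}

\begin{proof}
Search for a box $B_{i_1}\times\dots\times B_{i_k}$ listed in $O$ and a basic set $B$ listed in $U\cap B_{i_1}\cap\dots\cap B_{i_k}$. The search succeeds, since $(x,\dots,x)\in O$ for $x\in U$.
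\end{proof}

A presentation of a \emph{group} must also make multiplication and inversion effectively continuous. Word maps are then uniformly effectively continuous. The identity $e$ is computable, since $e\in B_i$ iff $\exists x\,(xx^{-1}\in B_i)$. If $U$ and $V$ are effectively open, then so is $UV=\{g:\exists x\in U\ (x^{-1}g\in V)\}$.

A compact set is \emph{effectively compact} if its finite covers by basic sets can be enumerated. Of effective local compactness we need only one immediate consequence: every computable point has an effectively compact neighbourhood.

\subsection{Effectively metrized groups}
Let $d$ be a metric with a dense sequence $(\alpha_i)$ of \emph{special points}, such that the reals $d(\alpha_i,\alpha_j)$ are uniformly right-c.e. The balls $B_d(\alpha_i,r)$ with rational $r>0$ form a computable topological presentation. Indeed, intersections are enumerated using the c.e.~condition $d(\alpha_i,\alpha_j)+s<r$, which guarantees $B_d(\alpha_j,s)\subseteq B_d(\alpha_i,r)$. In this presentation the special points are uniformly computable and $d$ is a right-c.e.~function. If $d$ is complete, the presentation is \emph{right-c.e.~Polish}. If moreover the reals $d(\alpha_i,\alpha_j)$ are uniformly computable, it is \emph{computable Polish}. In particular, $(2)\Rightarrow(1)$ in Theorem~\ref{main}.

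\subsection{Norms and completions}
A \emph{seminorm} on a group is a non-negative function with $\|e\|=0$, $\|g^{-1}\|=\|g\|$ and $\|gh\|\le\|g\|+\|h\|$. It is a \emph{norm} if it vanishes only at $e$. It is \emph{compatible} if the sets $\{\|g\|<r\}$ form an open base at $e$. A compatible norm gives two compatible metrics,
\[
d(x,y)=\|x^{-1}y\|\qquad\text{and}\qquad D(x,y)=\|x^{-1}y\|+\|xy^{-1}\|.
\]

\begin{fact}[{see \cite[\S\S2.1--2.2]{Gao}}]\label{completion}
The completion $\widehat G$ of $(G,D)$ is a Polish group containing $G$ as a dense topological subgroup, and it does not depend on the norm. If $G$ is Polish, then $D$ is complete, so $\widehat G=G$. If $G$ is CLI, then $d$ is complete.
\end{fact}

We call $\widehat G$ the \emph{two-sided completion}. The formula $\|g\|=D(e,g)/2$ extends the norm to a compatible norm on $\widehat G$.

\section{The effective Birkhoff--Kakutani norm}\label{sec:bk}

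The next lemma is essentially \cite[Theorem~3.2]{KMN}, together with an argument from \cite[Lemma~4.2]{KMN}. We include a short proof.

\begin{lemma}\label{bk}
A computable topological group $G$ has a right-c.e.~compatible norm bounded by $1$. Moreover, there is a c.e.~set $I$ of triples such that:
\begin{enumerate}
\item[(i)] if $(i,n,k)\in I$, $x\in B_i$ and $\|x^{-1}y\|<2^{-n}$, then $y\in B_k$;
\item[(ii)] if $x\in B_k$, then $x\in B_i$ for some $(i,n,k)\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V_0=G$. Given an effectively open $V_n\ni e$, apply Lemma~\ref{diag} to $B_n$ and the set
\[
\{\bar x\in G^6: x_1^{-1}x_2x_3^{-1}x_4x_5^{-1}x_6\in V_n\}.
\]
This gives a basic $B\subseteq B_n$ such that $V_{n+1}=B^{-1}B$ satisfies $V_{n+1}^3\subseteq V_n$. The sets $V_n$ are symmetric, decreasing and uniformly effectively open. They form a base at $e$, because $V_{n+1}\subseteq B_n^{-1}B_n$. Put
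\[
\|g\|=\inf\{2^{-n_1}+\dots+2^{-n_m}: m\ge1,\ g\in V_{n_1}\cdots V_{n_m}\}.
\]
This is a right-c.e.~seminorm, and it is at most $2^{-n}$ on $V_n$.

We claim that $\sum_l2^{-n_l}<2^{-n}$ implies $V_{n_1}\cdots V_{n_m}\subseteq V_n$. Use induction on $m$, starting with the empty product. Choose $j$ so that the terms before $j$, and also those after $j$, add up to at most half of the total. By induction the two corresponding subproducts lie in $V_{n+1}$. So does $V_{n_j}$, since $n_j>n$. Hence the whole product lies in $V_{n+1}^3\subseteq V_n$. Thus $\|g\|<2^{-n}$ implies $g\in V_n$, and we have a compatible norm.

To define $I$, enumerate boxes $B_i\times B_a\times B_b$ whose union is $\{(x,y,z):xy^{-1}z\in B_k\}$. For each such box and each $m$ with $(a,b,m)\in W$, put $(i,m+1,k)$ into $I$. Then $B_iV_{m+1}\subseteq B_iB_m^{-1}B_m\subseteq B_k$, which gives (i). For (ii), consider a listed box containing $(x,e,e)$.
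\end{proof}

\section{Computing a dense subgroup}\label{sec:dense}

\subsection{Two technical lemmas}
The first lemma produces points. It does not assume that the operations are effectively continuous; this will matter in Section~\ref{sec:mult}.

\begin{lemma}\label{points}
Let $G$ be a topological group with a computable topological presentation of its space. Suppose that, for some compatible norm, the functions $\bar x\mapsto\|w(\bar x)\|$ are right-c.e., uniformly in the group word $w$. Then there is a sequence $(\alpha_i)$ dense in $\widehat G$ such that:
\begin{enumerate}
\item[(a)] the functions $x\mapsto D(\alpha_i,x)$ on $G$ are uniformly right-c.e.;
\item[(b)] the reals $\|w(\alpha_0,\alpha_1,\dots)\|$ are right-c.e., uniformly in $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
List all words as $w_0,w_1,\dots$, with $w_t$ using only the variables $x_0,\dots,x_t$. At stage $s$ we choose a box $C_s=C_{0,s}\times\dots\times C_{s,s}$ of basic sets. We require that $C_{i,s}\subseteq C_{i,s-1}$ for $i<s$, that $C_{s,s}\subseteq B_s$, and that
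\[
D(x_t,y_t)<2^{-s}\quad\text{and}\quad D(w_t(\bar x),w_t(\bar y))<2^{-s}
\]
for all $\bar x,\bar y\in C_s$ and $t\le s$. Each of these distances is a sum of the norms of two words. So the inequalities define an effectively open subset of $G^{s+1}\times G^{s+1}$ containing the diagonal, and Lemma~\ref{diag} finds $C_s$.

For fixed $i$, the closures of the sets $C_{i,s}$ in $\widehat G$ are nested and non-empty, and their diameters tend to $0$. Let $\alpha_i$ be their common point. It lies in the closure of $B_i$. Every non-empty open subset of $\widehat G$ contains the closure of some $B_i$, so $(\alpha_i)$ is dense.

The tuple $(\alpha_0,\dots,\alpha_s)$ lies in the closure of $C_s$. By continuity, for $\bar y\in C_s$ and $t\le s$,
\[
D(\alpha_t,y_t)\le2^{-s}\quad\text{and}\quad \bigl|\,\|w_t(\bar\alpha)\|-\|w_t(\bar y)\|\,\bigr|\le2^{-s}.
\]
Therefore
\begin{align*}
D(\alpha_t,x)<r&\iff \exists s\ge t\ \exists y\in C_{t,s}\ \ D(y,x)+2^{-s}<r,\\
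\|w_t(\bar\alpha)\|<r&\iff \exists s\ge t\ \exists\bar y\in C_s\ \ \|w_t(\bar y)\|+2^{-s}<r.
\end{align*}
Now (a) and (b) follow from Fact~\ref{closure}.
\end{proof}

The second lemma goes in the opposite direction.

\begin{lemma}\label{words}
Suppose a norm and a sequence $(a_i)$ are as in Theorem~\ref{main}$(3)$. Let $\gamma_j$ be the value at $(a_i)$ of the $j$th group word.
\begin{enumerate}
\item[(a)] Suppose that from $j$ and a rational $\eps>0$ we can compute a rational $\mu(j,\eps)>0$ such that $\|u\|<\mu(j,\eps)$ implies $\|\gamma_j^{-1}u\gamma_j\|<\eps$. Then the balls $B_d(\gamma_j,r)$ form a computable topological presentation of the group $G$.
\item[(b)] The norm can always be replaced by one that also satisfies the assumption of {\rm(a)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The reals $d(\gamma_i,\gamma_j)$ are uniformly right-c.e., so the balls present the space. Suppose $d(\gamma_i,x)<\mu(j,\eps)$ and $d(\gamma_j,y)<\eps$. Then
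\[
d(\gamma_i\gamma_j,xy)=\|\gamma_j^{-1}(\gamma_i^{-1}x)\gamma_j\cdot\gamma_j^{-1}y\|<2\eps.
\]
Hence the preimage of $B_d(\gamma_k,r)$ under multiplication contains the box
\[
B_d(\gamma_i,\mu(j,\eps))\times B_d(\gamma_j,\eps)
\]
whenever $d(\gamma_k,\gamma_i\gamma_j)+2\eps<r$, which is a c.e.~condition. These boxes cover the preimage. Indeed, given $(x,y)$ in it, first choose $\eps$ with $d(\gamma_k,xy)+4\eps<r$, then $\gamma_j$ within $\eps$ of $y$, and then $\gamma_i$ within $\mu(j,\eps)$ of $x$. So multiplication is effectively continuous. Inversion is too, since $x^{-1}\in B_d(\gamma_k,r)$ iff $x\gamma_k\in B_d(e,r)$.

(b) Put
\[
\|u\|'=\sum_{j\ge0}2^{-j}\min(1,\|\gamma_j^{-1}u\gamma_j\|).
\]
This is a continuous norm, uniformly right-c.e.~on the $\gamma_j$. It is compatible because $e$ is one of the $\gamma_j$. Given $j$ and $\eps\le1$, choose $J$ with $2^{-J}<\eps/2$. Compute $L$ such that $\gamma_j\gamma_0,\dots,\gamma_j\gamma_J$ occur among $\gamma_0,\dots,\gamma_L$. If $\|u\|'<2^{-L}\eps/4$, then $\|\gamma_l^{-1}u\gamma_l\|<\eps/4$ for all $l\le L$. Hence $\|\gamma_j^{-1}u\gamma_j\|'<\eps/2+2^{-J}<\eps$.
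\end{proof}

\subsection{Proof of Theorem~\ref{main}, except for properness}
We have already noted $(2)\Rightarrow(1)$, and Lemma~\ref{words} gives $(3)\Rightarrow(1)$.

Assume $(1)$, and take the norm and the set $I$ from Lemma~\ref{bk}. Word maps are effectively continuous, so Lemma~\ref{points} applies. Since $G$ is Polish, $\widehat G=G$, and the points $\alpha_i$ belong to $G$. Part (b) of that lemma gives $(3)$. It also shows that the reals $D(\alpha_i,\alpha_j)$ are uniformly right-c.e. As $D$ is complete, $(G,D,(\alpha_i))$ is a right-c.e.~Polish space.

We check that it is effectively compatible with $(B_i)$. The balls $B_D(\alpha_j,r)$ are uniformly effectively open by Lemma~\ref{points}(a). In the other direction,
\begin{equation}\label{eq:cover}
B_k=\bigcup\{B_D(\alpha_j,2^{-n-1}) : (i,n,k)\in I,\ B_i\cap B_D(\alpha_j,2^{-n-1})\ne\emptyset\},
\end{equation}
and the family on the right is c.e. To verify \eqref{eq:cover}, note that any two points $x,y$ of such a ball satisfy $\|x^{-1}y\|<2^{-n}$. So the ball lies in $B_k$ by Lemma~\ref{bk}(i). The balls cover $B_k$ by Lemma~\ref{bk}(ii) and density.

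By effective compatibility, the operations are effectively continuous in the new presentation, which proves $(2)$. It also follows that the $\alpha_i$ are uniformly computable points of the original presentation.

Consequently the balls $B_d(\alpha_j,r)$ are uniformly effectively open as well, and \eqref{eq:cover} holds with $d$ in place of $D$, by the same proof. So $(G,d,(\alpha_i))$ is also effectively compatible with $(B_i)$. If $G$ is CLI, then $d$ is complete, and this is a right-c.e.~Polish presentation with a left-invariant metric. \qed

\subsection{Groups that are not Polish}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
If $G$ is computable topological, then Lemmas~\ref{bk} and~\ref{points} show that $\widehat G$ satisfies $(3)$ of Theorem~\ref{main}, and hence $(2)$. Conversely, intersect the basic sets of a presentation of $\widehat G$ with $G$. The resulting sets are non-empty by density. The same c.e.~sets describe their intersections and their preimages under the operations.
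\end{proof}

\section{Locally compact groups and proper metrics}\label{sec:proper}

A metric is \emph{proper} if its closed bounded sets are compact. The next proposition completes the proof of Theorem~\ref{main}.

\begin{proposition}\label{proper}
Every locally compact computable topological group has an effectively compatible right-c.e.~Polish presentation with a proper left-invariant metric.
\end{proposition}

\begin{proof}
The group is Polish. Take the norm and the computable dense sequence $(\alpha_i)$ from Section~\ref{sec:dense}. Multiplying the norm by a suitable integer, we may assume that $C=\{u:\|u\|\le1\}$ is compact.

A \emph{letter} is either an element $u$ with $\|u\|<1$, at cost $\|u\|$, or one of the elements $\alpha_i^{\pm1}$, at cost $i+1$. Let $N(g)$ be the infimum of the total costs of factorizations of $g$ into letters. It is finite by density, and it is a seminorm. A factorization of cost less than $1$ uses only letters of the first kind. Hence $N(g)=\|g\|$ whenever either side is less than $1$, and $N$ is a compatible norm.

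Suppose $N(g)<r$, where $r$ is an integer. Take a factorization of cost less than $r$ with as few letters as possible. Any two adjacent letters cost at least $1$ together, since otherwise they could be merged. So there are at most $2r$ letters, and
\[
g\in\bigl(C\cup\{\alpha_i^{\pm1}:i<r\}\bigr)^{2r}.
\]
This product is compact. Thus the left-invariant metric $\delta(x,y)=N(x^{-1}y)$ is proper, and in particular complete.

Next consider finite products of sets $\{\|u\|<q\}$, with rational $q\in(0,1]$, and singletons $\{\alpha_i\}$ or $\{\alpha_i^{-1}\}$, having at least one factor of the first kind. These products are uniformly effectively open. The set $\{N<r\}$ is the union of those for which the numbers $q$ and $i+1$ add up to less than $r$. So $N$ is right-c.e.

It follows that the reals $\delta(\alpha_i,\alpha_j)$ are uniformly right-c.e., and that the balls $B_\delta(\alpha_i,r)$ are uniformly effectively open. Conversely, each $B_k$ is uniformly a c.e.~union of basic $d$-balls of radius less than $1$, and these are also $\delta$-balls.
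\end{proof}

\section{Presentations without inversion}\label{sec:mult}

In this section we prove Theorem~\ref{mult}(a). Fix a multiplicative presentation $(B_i)$ of $G$. In both cases $G$ is CLI, so it is enough to verify $(1)$ or $(3)$ of Theorem~\ref{main}.

\subsection{Abelian groups}
We write $G$ additively and show that the sets $B_i-B_j$ form a computable topological presentation of the group. They are non-empty and open, and they form a base. Negation sends $B_i-B_j$ to $B_j-B_i$.

Consider the surjection $\sigma(x,y)=x-y$. It sends old boxes to new basic sets. Also,
\[
\sigma^{-1}(B_i-B_j)=\{(x,y):\exists z\ (x+z\in B_i\ \wedge\ y+z\in B_j)\}
\]
is effectively open in the old presentation. To enumerate the intersection of two new basic sets, pull them back by $\sigma$, intersect, and apply $\sigma$. Similarly, the preimage of a new basic set $O$ under addition is the image under $\sigma\times\sigma$ of
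\[
\{(x,y,x',y'):(x+x',y+y')\in\sigma^{-1}(O)\},
\]
which is effectively open in the old presentation. \qed

\subsection{Locally compact groups}
We use the Gleason--Yamabe theorem (see \cite{Tao}). It states that for every open neighbourhood $O$ of $e$ in a locally compact group there are an open subgroup $G'$ and a compact normal subgroup $K\subseteq O$ of $G'$ such that $G'/K$ is a Lie group. We need the following standard consequence, which involves no effectivity.

\begin{lemma}\label{escape}
Let $O$ be an open neighbourhood of $e$ in a locally compact group. There are a seminorm $\ell\le1$ and a neighbourhood $U$ of $e$ such that $\{\ell<1\}\subseteq O$, and $\ell(g)\le1/n$ whenever $g,g^2,\dots,g^n\in U$.
\end{lemma}

\begin{proof}
Let $\pi\colon G'\to L=G'/K$ be as above. Since $K$ is compact, some neighbourhood of the identity of $L$ has its preimage inside $O$. Give $L$ a left-invariant Riemannian metric, scaled so that the open unit ball lies in that neighbourhood. Distinct components are at infinite distance. Put $\ell(g)=\min(1,\operatorname{dist}(e,\pi g))$ on $G'$, and $\ell(g)=1$ elsewhere.

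Choose $c\in(0,1]$ such that $\exp$ is injective on the ball of radius $2c$ in the Lie algebra. Let $U=\pi^{-1}(\exp\{v:|v|<c\})$. Suppose $g,\dots,g^n\in U$, and write $\pi g=\exp v$ with $|v|<c$. If $j<n$ and $|jv|<c$, then $|(j+1)v|<2c$. Injectivity and $g^{j+1}\in U$ then give $|(j+1)v|<c$. By induction $|nv|<c$, so $\ell(g)\le|v|<1/n$.
\end{proof}

Now let $G$ be locally compact. The sets
\[
U_i=B_i^{-1}B_i=\{g:\exists x\in B_i\ (xg\in B_i)\}
\]
are symmetric, are uniformly effectively open, and form a base at $e$. Hence the sets
\[
Q_{i,n}=\{g:g,g^2,\dots,g^n\in U_i\}\qquad(n\ge1)
\]
are uniformly effectively open symmetric neighbourhoods of $e$. Define
\[
\|g\|_i=\min\Bigl(1,\ \inf\Bigl\{\sum_{l=1}^m\frac1{n_l}:g\in Q_{i,n_1}\cdots Q_{i,n_m}\Bigr\}\Bigr),
\qquad \|g\|=\sum_i2^{-i}\|g\|_i.
\]
Each $\|\cdot\|_i$ is a continuous seminorm. If $O,\ell,U$ are as in Lemma~\ref{escape} and $U_i\subseteq U$, then $\ell\le\|\cdot\|_i$. So $\|\cdot\|$ is a compatible norm.

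For $r\le1$, we have $\|x^{-1}y\|_i<r$ if and only if there are points $x=x_0,x_1,\dots,x_m=y$ and $z_1,\dots,z_m$, with $m\ge1$, and positive integers $n_l,n_l'$ such that
\[
z_lx_{l-1}\in Q_{i,n'_l},\qquad z_lx_l\in Q_{i,n_l},\qquad \sum_l(1/n_l+1/n'_l)<r.
\]
Sufficiency follows from $x_{l-1}^{-1}x_l=(z_lx_{l-1})^{-1}(z_lx_l)$. For necessity, take $z_l=x_{l-1}^{-1}$ and $n_l'$ large. This condition uses only multiplication. Hence $(x,y)\mapsto\|x^{-1}y\|$ is right-c.e.

We extend this to all words. Call a word \emph{positive} if it has no inverted letters; it may be empty. If $v,v'$ are positive, then $\|v^{-1}v'\|$ is right-c.e., since it equals $\|(zv)^{-1}(zv')\|$ for any $z$. A word that is not positive has the form $ux^{-1}v$, where $x$ is a variable and $v$ is positive. Then
\[
\|ux^{-1}v\|<r\iff\exists z\ \bigl(\|uz\|+\|(xz)^{-1}v\|<r\bigr),
\]
by the triangle inequality and the choice $z=x^{-1}v$. The word $uz$ has fewer inverted letters. By induction, the norms of all words are uniformly right-c.e.~functions. Since $\widehat G=G$, Lemma~\ref{points}(b) gives $(3)$ of Theorem~\ref{main}. \qed

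\section{Separating the notions}\label{sec:sep}

It remains to prove Theorems~\ref{mult}(b) and~\ref{sharp}. Fix a non-computable c.e.~set $E$ of positive integers. For $k\ge1$, let $p_k$ be the $k$th prime. Let $A$ be the subgroup of $\mathbb{Q}$ generated by all the $1/p_k$, with the discrete topology. Since $A/\Z\cong\bigoplus_k\Z/p_k$, there are homomorphisms $\theta_k\colon A\to\Z/p_k$ with $\theta_k(1/p_k)=1$ and $\theta_k(1/p_l)=0$ for $l\ne k$. For each $q\in A$, almost all $\theta_k(q)$ vanish. On any group, $\iota$ denotes the norm equal to $1$ off the identity.

\subsection{A common construction}\label{sub:common}
Let $H_k$ be countable groups with norms $|\cdot|_k$, each bounded away from $0$ off the identity. Their \emph{$c_0$-sum} is
\[
c_0(H_k)=\Bigl\{h\in\prod_kH_k:|h_k|_k\to0\Bigr\},\qquad \|h\|=\sup_k|h_k|_k.
\]
Conjugation by any $x$ is continuous at $e$. Indeed, $|x_k|_k<\eps$ outside a finite set of coordinates, and every sufficiently small $h$ is trivial on that set. So the norm defines a group topology. A $d$-Cauchy sequence is eventually constant in each coordinate, and it converges to its coordinatewise limit. The finitely supported elements are dense. Thus $c_0(H_k)$ is a CLI Polish group.

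The next two examples have the following form. Let $Z_k=(\Z/p_k)^2$, and let $F$ be the free group on $\xi,\eta$.
\begin{itemize}
\item If $k\notin E$, then $H_k=Z_k$ with the norm $\iota/k$. The map $\pi_k\colon H_k\to Z_k$ is the identity, and $\xi,\eta$ denote the standard basis.
\item If $k\in E$, then $H_k$ is free on $\xi,\eta$ and possibly further generators, with a norm specified below. The map $\pi_k\colon H_k\to Z_k$ sends $\xi,\eta$ to the standard basis and kills the further generators.
\end{itemize}
Applying $\theta_k$ to $A^2$ coordinatewise, put
\[
G=\{(q,h)\in A^2\times c_0(H_k):\pi_k(h_k)=\theta_k(q)\text{ for all }k\}.
\]
This is a closed subgroup, so it is a CLI Polish group. For $g=(q,h)$ write $\chi(g)=q$ and $g_k=h_k$. Let $a=((1,0),e)$ and $b=((0,1),e)$.

Given any presentation of $G$, fix basic sets $U_a\ni a$ and $U_b\ni b$ on which $\chi$ is constant. Call $(x,y)\in G^2$ a \emph{$k$-pair} if $x^{p_k}\in U_a$ and $y^{p_k}\in U_b$.

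\begin{lemma}\label{pairs}
If $k\notin E$, then some $k$-pair commutes. If $k\in E$ and $(x,y)$ is a $k$-pair, then the commutator $[x_k,y_k]$ has non-trivial image under the retraction $H_k\to F$ that kills the further generators.
\end{lemma}

\begin{proof}
For $k\notin E$, take $\chi(x)=(1/p_k,0)$, $x_k=\xi$ and $\chi(y)=(0,1/p_k)$, $y_k=\eta$, with all other coordinates trivial. Then $x^{p_k}=a$, $y^{p_k}=b$ and $xy=yx$.

Since $A$ is torsion-free, every $k$-pair has these values of $\chi$. So $\pi_k(x_k)$ and $\pi_k(y_k)$ generate the non-cyclic group $Z_k$. For $k\in E$ the map $\pi_k$ factors through the retraction, and two commuting elements of $F$ generate a cyclic group.
\end{proof}

\subsection{Inversion cannot be omitted}\label{sub:inv}

\begin{proof}[Proof of Theorem~\ref{mult}{\rm(b)}]
For $k\in E$, let $H_k=F$ and $|h|_k=\operatorname{bl}(h)/k$. Here $\operatorname{bl}(h)$ is the number of maximal blocks of letters of the same sign in the reduced word $h$. Deleting letters does not increase the number of blocks, so this is a norm.

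\smallskip
\emph{There is no computable topological presentation.} A non-trivial commutator $h\in F$ has zero exponent sums. So its cyclically reduced core contains letters of both signs. The reduced word $h^k$ contains $k$ disjoint copies of this core, whence $|h^k|_k\ge1$.

Suppose $G$ had a computable topological presentation. Fix a basic set $U\ni e$ on which $\sup_k|g_k|_k<1$. By Lemma~\ref{pairs},
\[
k\notin E\iff\text{there is a $k$-pair $(x,y)$ with }[x,y]^k\in U.
\]
The right-hand side is c.e.~by Fact~\ref{closure}, a contradiction.

\smallskip
\emph{There is a multiplicative presentation.} The idea is that, when $k$ enters $E$, the name of an element of $Z_k$ is reinterpreted as the set of its positive lifts to $F$.

We use two kinds of \emph{cells} in $H_k$, identified with their codes. For $c\in Z_k$, the \emph{wide cell} $P_k(c)$ is $\{c\}$ if $k\notin E$. If $k\in E$, it is the set of positive words $h$ with $\pi_k(h)=c$. Once $k$ has entered $E$, we also admit the \emph{point cells} $\{h\}$ for $h\in F$. Each cell is non-empty, and $\pi_k$ is constant on it. The \emph{size} of a wide cell is $1/k$, and that of a point cell $\{h\}$ is $|h|_k$. It bounds the norms of the members of the cell.

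Write $C\preceq C'$ if the two codes are equal, or if $C$ is a point cell contained in $C'$. This relation is c.e. The \emph{formal product} of $P_k(c)$ and $P_k(c')$ is $P_k(c+c')$, and that of point cells $\{h\}$ and $\{h'\}$ is $\{hh'\}$. It contains the setwise product.

A basic set is given by a code $\langle q;C_1,\dots,C_n;\eps\rangle$. Here $q\in A^2$, $n\ge1$, and $\eps>1/n$ is rational. Each $C_k$ is a cell of $H_k$ on which $\pi_k$ equals $\theta_k(q)$, and we require $\theta_k(q)=0$ for $k>n$. The code denotes
\[
\{g\in G:\chi(g)=q,\ \ g_k\in C_k\text{ for }k\le n,\ \ |g_k|_k<\eps\text{ for }k>n\}.
\]
These sets are open and non-empty, and their codes form a c.e.~set. Write
\[
\langle q;C_1,\dots,C_n;\eps\rangle\preceq\langle q;C'_1,\dots,C'_m;\eps'\rangle
\]
if $n\ge m$, $\eps\le\eps'$, $C_k\preceq C_k'$ for $k\le m$, and $C_k$ has size less than $\eps'$ for $m<k\le n$. This relation is c.e.~and implies inclusion.

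For $g\in G$, let $C_k(g)$ be $\{g_k\}$, regarded as a wide cell if $k\notin E$ and as a point cell if $k\in E$. For each rational $\eps>0$ and all large $n$,
\[
B(g,n,\eps)=\langle\chi(g);C_1(g),\dots,C_n(g);\eps\rangle
\]
is a basic set containing $g$. These sets form a base at $g$. Moreover:
\begin{quote}
$(*)$ If $g\in B'=\langle q;C'_1,\dots,C'_m;\eps'\rangle$ and $\eps\le\eps'$, then $B(g,n,\eps)\preceq B'$ for all large $n$.
\end{quote}
Indeed, $C_k(g)\preceq C'_k$ for $k\le m$. For $k>m$, the size of $C_k(g)$ is either $|g_k|_k<\eps'$ or $1/k<1/m<\eps'$.

By $(*)$, the intersection of basic sets $B'$ and $B''$ is the union of all $B$ with $B\preceq B'$ and $B\preceq B''$. So we have a computable topological presentation of the space.

Finally, suppose two codes have the same $n$ and cells of the same kind in each coordinate. Define their formal product by adding the $q$'s, formally multiplying the cells, and adding the $\eps$'s. It is a basic set containing the setwise product. The formal product of $B(g,n,\eps/2)$ and $B(g',n,\eps/2)$ is $B(gg',n,\eps)$. By $(*)$, the preimage of $B'$ under multiplication is therefore the union of the boxes whose formal product is $\preceq B'$. This is a c.e.~family.
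\end{proof}

\subsection{Two-sided invariant metrics}

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm(a)}]
We again use \S\ref{sub:common}. For $k\in E$, let $H_k$ be free on $\xi,\eta,\tau_0,\tau_1,\dots$. Consider the wreath product $F\wr\Z=(\bigoplus_{\Z}F)\rtimes\Z$. Let $\phi_j\colon H_k\to F\wr\Z$ map $F$ identically onto the $0$th summand, send $\tau_j$ to the shift, and kill the other $\tau_i$.

For $z\in\bigoplus_\Z F$, let $\nu(z)$ be the number of non-trivial coordinates of $z$. For all other $z\in F\wr\Z$, let $\nu(z)=\infty$. The function $\nu$ is symmetric, subadditive and invariant under conjugation. Hence
\[
|h|_k=\min\Bigl(1,\ \tfrac1k\max\bigl(\iota(h),\ \sup_j\nu(\phi_jh)\bigr)\Bigr)
\]
is a conjugation-invariant norm. So $G$ has a compatible two-sided invariant metric.

\smallskip
\emph{The group is computable topological.} Define $\nu'$ like $\nu$, but without counting the $0$th coordinate. It is still symmetric and subadditive. If $k$ enters $E$ at stage $s$, put
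\[
|h|'_k=\min\Bigl(1,\ \tfrac1k\max\bigl(2^{-s}\iota(h),\ \iota(\pi_kh),\ \sup_j\nu'(\phi_jh)\bigr)\Bigr).
\]
For $k\notin E$, put $|h|'_k=|h|_k$. Each $|\cdot|_k'$ is a norm bounded away from $0$ off the identity, and $|h|'_k\le|h|_k\le|h|'_k+1/k$. Thus the two families of norms define the same $c_0$-sum with the same topology. So
\[
\|g\|'=\max\bigl(\iota(\chi(g)),\ \sup_k|g_k|'_k\bigr)
\]
is a compatible norm on $G$.

The elements of $G$ with finitely many non-trivial coordinates form a dense subgroup. It is generated by $a$, $b$ and the following elements, each trivial in every $H_l$ with $l\ne k$:
\begin{itemize}
\item the element with $\chi=(1/p_k,0)$ and $k$th coordinate $\xi$;
\item the element with $\chi=(0,1/p_k)$ and $k$th coordinate $\eta$;
\item for $k\in E$ and each $j$, the element with $\chi=0$ and $k$th coordinate $\tau_j$.
\end{itemize}
List these generators effectively. A word in them involves only finitely many coordinates. Once $k$ is known to be in $E$, the norm of the $k$th coordinate can be computed exactly, since all $j$ for which $\tau_j$ does not occur give the same value of $\phi_j$. If no $\tau_j$ occurs in coordinate $k$, and $k$ has not entered $E$ by stage $s$, then this coordinate is a word in $\xi,\eta$. Its norm is $1/k$ if its image in $Z_k$ is non-zero, and at most $2^{-s}$ otherwise. Hence $\|\cdot\|'$ is uniformly computable on words, and Theorem~\ref{main} applies.

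\smallskip
\emph{No invariant metric is right-c.e.} Suppose $G$ has a right-c.e.~Polish presentation with a two-sided invariant metric $\delta$. Then $N(g)=\delta(e,g)$ is a right-c.e.~conjugation-invariant norm. Fix a rational $\eps>0$ such that $N(g)<\eps$ implies $\sup_k|g_k|_k<1$. We claim that
\[
k\notin E\iff\text{there is a $k$-pair $(x,y)$ with }N([x,y])<\eps/k.
\]
The right-hand side is c.e., so the claim gives a contradiction.

The forward implication follows from Lemma~\ref{pairs}. For the converse, suppose that $k\in E$ and $(x,y)$ is such a pair. Let $g=[x,y]$, and choose $j$ such that $\tau_j$ does not occur in $g_k$. By Lemma~\ref{pairs}, $\phi_j(g_k)$ is a non-trivial element of the $0$th summand. Regard $\tau_j\in H_k$ as an element of $G$, and put
\[
z=\prod_{i=1}^k\tau_j^{\,i}\,g\,\tau_j^{-i}.
\]
Then $N(z)\le kN(g)<\eps$. But $\nu(\phi_jz_k)=k$, so $|z_k|_k=1$, contrary to the choice of $\eps$.
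\end{proof}

\subsection{Effective local compactness}

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm(b)}]
Let $f(k)\ge1$ be the stage at which $k$ enters $E$, and let $f(k)=0$ for $k\notin E$. The set
\[
\Omega=\{(k,l,i):k\ge1,\ 0\le l<f(k),\ i\in\Z/p_k\}
\]
is infinite and c.e. Let $M$ be the group of all functions $\Omega\to\Z/2$ whose support contains only finitely many triples with $i\ne0$. Let $K\le M$ consist of those whose support contains none. Give $K$ the product topology and declare it open in $M$.

An element $q\in A$ acts on $\Omega$ by $(k,l,i)\mapsto(k,l,i+\theta_k(q))$. It moves only finitely many triples, so it induces a continuous automorphism of $M$. Hence $G=M\rtimes A$ is a locally compact Polish group.

Enumerate $\Omega$ effectively without repetitions. Put $\|g\|=1$ for $g\notin K$. For non-zero $g\in K$, put $\|g\|=2^{-t}$, where $t$ is the first position in its support. This compatible norm is computable on the dense subgroup of pairs $(v,q)$ with $v$ finitely supported, and the operations of that subgroup are computable. By Theorem~\ref{main}, $G$ is computable topological.

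Suppose that, in some computable topological presentation, $e$ has an effectively compact neighbourhood $C$. By Section~\ref{sec:dense}, this presentation has a dense sequence $(\alpha_i)$ of uniformly computable points. Fix basic sets $U$ and $U'$ with
\[
e\in U\subseteq K\qquad\text{and}\qquad(0,1)\in U'\subseteq M\times\{1\}.
\]
Given $k$, search for a point $x$ among the $\alpha_i$ with $x^{p_k}\in U'$. One exists, because this open condition holds at $(0,1/p_k)$. Necessarily $x\in M\times\{1/p_k\}$. The sets $x^{-1}\alpha_iUx$ are uniformly effectively open and cover $G$. So we can compute a number $m(k)$ such that the first $m(k)$ of them cover $C$.

For all large $k$, the set $C$ contains the group $K_k$ of functions supported on $\{(k,l,0):l<f(k)\}$. Its conjugate $xK_kx^{-1}$ consists of the functions supported on $\{(k,l,1):l<f(k)\}$. These $2^{f(k)}$ functions lie in distinct left cosets of $K$, so each $\alpha_iU$ contains at most one of them. Therefore $2^{f(k)}\le m(k)$ for all large $k$. This makes $E$ computable, a contradiction.
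\end{proof}

\subsection{Computable left-invariant metrics}
Recall that $X$ has \emph{PA degree} if it computes a member of every non-empty $\Pi^0_1$ class in $2^\omega$. The same then holds for effectively closed subsets of $[0,1]^\omega$, which is a computable image of $2^\omega$. Let $(\varphi_l)$ be the standard list of partial computable functions. We use the following result from \cite{Jockusch}: if $n\ge2$ and $X$ computes a function $f\colon\omega\to\{0,\dots,n-1\}$ with $f(l)\ne\varphi_l(l)$ whenever $\varphi_l(l)$ is defined, then $X$ has PA degree.

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm(c)}]
\emph{A PA degree suffices.} Let $(G,\rho)$ be a computable Polish group, and take the norm of Lemma~\ref{bk}. Using the set $I$ and the computability of $e$, we obtain a computable function $h$ such that $\|g\|<2^{-h(n)}$ implies $\rho(e,g)<2^{-n}$.

Let $\Gamma$ be the free group on the indices of the special points. We use the same letter for a word and its value in $G$. Consider the seminorms $N\colon\Gamma\to[0,1]$ such that, for all $w$ and $n$,
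\[
N(w)\le\|w\|\qquad\text{and}\qquad\rho(e,w)>2^{-n}\ \Rightarrow\ N(w)\ge2^{-h(n)}.
\]
They form an effectively closed subset of $[0,1]^\Gamma$, and this set contains $w\mapsto\|w\|$. So an oracle $X$ of PA degree computes such an $N$. We have $|N(w)-N(w')|\le\|w^{-1}w'\|$, and $\|\cdot\|$ is right-c.e. Hence $N$ induces an $X$-computable continuous seminorm on $G$. The lower bounds persist by density and continuity. So $N$ is a compatible norm, and $N(x^{-1}y)$ is the required metric.

\smallskip
\emph{Construction of the group.} Let $H$ be the group of permutations of $\Z$ generated by the shift and the transposition $(0\ 1)$. It has decidable word problem, and every finitary permutation can be effectively written as a word in these two generators. Fix a computable family of transpositions $g_{l,j}$ and $z_{l,s}$, for $l,j,s\in\omega$, whose supports partition $\Z$.

For each pair $n,m\ge1$ we define a norm on a copy $H_{n,m}$ of $H$. Let $V$ be generated by the $g_{l,j}$ with $j\le n$. Suppose $\varphi_l(l)$ halts in exactly $s$ steps with a value $j<n$. Then let $t_l$ be the product of $z_{l,s}$ and the involution that exchanges the supports of $g_{l,j}$ and $g_{l,j+1}$, matching smaller point with smaller point. Let $T$ be generated by these $t_l$.

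The group $T$ normalizes $V$ and meets it trivially. The subgroup $M=VT$ is decidable, and its members can be effectively factored as $vt$. Indeed, the transpositions $z_{l,s}$ occurring in a finitary permutation determine the only possible $t$, together with the halting times that must be checked.

Give $g_{l,j}$ the weight $2^{-j}$. For $v\in V$, let $\lambda(v)$ be the largest weight of a transposition occurring in $v$, with $\lambda(e)=0$. Define $\lambda_*$ in the same way, after lowering the weight of $g_{l,j}$ to $2^{-j-1}$ whenever $\varphi_l(l)=j<n$. Then $\lambda_*$ is right-c.e.~and invariant under conjugation by $T$, and $\lambda/2\le\lambda_*\le\lambda$. Put
\[
|vt|=\max(\lambda_*(v),2^{-m}\iota(t)),\qquad |h|=1\ \text{ for }h\notin M.
\]
This is a right-c.e.~norm with $|hh'|\le\max(|h|,|h'|)$. It is at least $2^{-n-m}$ off the identity.

Choose a computable set of representatives $r$ for the left cosets of $M$. Put
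\[
\rho(rvt,rv't')=\max\bigl(\lambda(v^{-1}v'),2^{-m}\iota(t^{-1}t')\bigr),
\]
and let points of different cosets be at distance $1$. This is a computable metric. By the invariance of $\lambda_*$, we have $\rho(x,y)/2\le|x^{-1}y|\le\rho(x,y)$. All of this is uniform in $n$ and $m$.

Let $G$ be the $c_0$-sum of the groups $H_{n,m}$, with the finitely supported elements as special points. The supremum of the coordinate metrics $\rho$ is computable on special points. It lies between $d$ and $2d$, so it is complete and effectively compatible with $d$. A special point $\gamma$ commutes with every $u$ such that $\|u\|<2^{-n-m}$ for all $(n,m)$ in the support of $\gamma$. By Lemma~\ref{words}(a), the operations are effectively continuous. Thus $G$ is a computable Polish CLI group.

\smallskip
\emph{A PA degree is necessary.} Suppose some $X$-computable Polish presentation of $G$ carries an $X$-computable compatible left-invariant metric, and let $N$ be its norm. Choose successively a rational $\eps>0$, an integer $n\ge2$, and an integer $m\ge1$ so that, with $\beta=\eps/(10n)$,
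\begin{align*}
\|g\|\ge1/2&\ \Rightarrow\ N(g)\ge2\eps,\\
\|g\|\le2^{-n}&\ \Rightarrow\ N(g)\le\eps,\\
\|g\|\le2^{-m}&\ \Rightarrow\ N(g)\le\beta.
\end{align*}
From now on, $g_{l,j}$ and $t_l$ denote elements of the factor $H_{n,m}$.

Let $O$ consist of the $g\in G$ with trivial $(n,m)$th coordinate and $\|g\|\le2^{-m}$. It is an open subgroup that centralizes $H_{n,m}$, and $N\le\beta$ on it. Fix two special points of the given presentation lying in the $O$-cosets of the two generators of $H_{n,m}$. Every word in these points lies in the $O$-coset of the same word in the generators. Hence $X$ computes rationals $r_{l,j}$, for $l\in\omega$ and $j\le n$, such that
\[
|r_{l,j}-N(g_{l,j})|<2\beta.
\]

We have $N(g_{l,0})\ge2\eps$ and $N(g_{l,n})\le\eps$. So some $j<n$ satisfies $N(g_{l,j})-N(g_{l,j+1})\ge10\beta$, and therefore
\[
r_{l,j}-r_{l,j+1}>6\beta.
\]
Let $f(l)$ be the least $j<n$ satisfying this last inequality. Then $f$ is $X$-computable, and $N(g_{l,j})-N(g_{l,j+1})>2\beta$ for $j=f(l)$.

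If $\varphi_l(l)=j$, then $g_{l,j}$ and $g_{l,j+1}$ are conjugate by $t_l$. Since $\|t_l\|=2^{-m}$, their $N$-norms differ by at most $2N(t_l)\le2\beta$. Hence $f(l)\ne\varphi_l(l)$ whenever the latter is defined, and $X$ has PA degree.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR}
T.~Banakh and O.~Ravsky.
Oscillator topologies on a paratopological group and related number invariants.
In \emph{Algebraic Structures and their Applications}, Kyiv, 2002.

\bibitem{BMN}
N.~Bazhenov, A.~Melnikov, and K.~M.~Ng.
Every $\Delta^0_2$ Polish space is computable topological.
\emph{Proc. Amer. Math. Soc.}, 152, 2024.

\bibitem{Gao}
S.~Gao.
\emph{Invariant Descriptive Set Theory}.
CRC Press, Boca Raton, 2009.

\bibitem{GW}
T.~Grubba and K.~Weihrauch.
On computable metrization.
\emph{Electron. Notes Theor. Comput. Sci.}, 167:345--364, 2007.

\bibitem{HP}
U.~Haagerup and A.~Przybyszewska.
Proper metrics on locally compact groups, and proper affine isometric actions on Banach spaces.
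Preprint, 2006.

\bibitem{Jockusch}
C.~G.~Jockusch, Jr.
Degrees of functions with no fixed points.
In \emph{Logic, Methodology and Philosophy of Science VIII}, pages 191--201. North-Holland, 1989.

\bibitem{KMN}
H.~T.~Koh, A.~G.~Melnikov, and K.~M.~Ng.
Computable topological groups.
\emph{J. Symb. Log.}, published online 2023.
Numbering follows arXiv:2209.04617.

\bibitem{LMN}
M.~Lupini, A.~Melnikov, and A.~Nies.
Computable topological abelian groups.
\emph{J. Algebra}, 615:278--327, 2023.

\bibitem{MeMo}
A.~Melnikov and A.~Montalb\'an.
Computable Polish group actions.
\emph{J. Symb. Log.}, 83(2):443--460, 2018.

\bibitem{MeNg}
A.~G.~Melnikov and K.~M.~Ng.
Separating notions in effective topology.
\emph{Internat. J. Algebra Comput.}, 33, 2023.

\bibitem{MeNi}
A.~G.~Melnikov and A.~Nies.
Computably locally compact groups and their closed subgroups.
arXiv:2407.19440, 2024.

\bibitem{PSZ}
A.~Pauly, D.~Seon, and M.~Ziegler.
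Computing Haar measures.
In \emph{Computer Science Logic (CSL 2020)}, LIPIcs 152, pages 34:1--34:17, 2020.

\bibitem{Struble}
R.~Struble.
Metrics in locally compact groups.
\emph{Compositio Math.}, 28(3):217--222, 1974.

\bibitem{Tao}
T.~Tao.
\emph{Hilbert's Fifth Problem and Related Topics}.
Graduate Studies in Mathematics 153. Amer. Math. Soc., 2014.

\end{thebibliography}

\end{document}
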